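\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}

\theoremstyle{remark}
\newtheorem{definition}[subsection]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Km}{Km}
\DeclareMathOperator{\Bl}{Bl}

\title[Reflections and the hyper-Kummer construction]{Symplectic reflections and the hyper-Kummer construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

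\begin{abstract}
We give a short proof of Floccari's theorem that every hyper-K\"ahler sixfold of generalized Kummer type has a quotient by $(\ZZ/2\ZZ)^5$ with a crepant resolution of $\mathrm{K}3^{[3]}$-type. No description of the fixed loci is needed. One trace computation on the tangent space of a Hilbert scheme identifies the group and shows that all its stabilizers are generated by symplectic reflections. The singularities of the quotient are then determined by linear algebra.
\end{abstract}

\maketitle

\section{Introduction}

Kummer's construction turns a complex $2$-torus into a K3 surface by a quotient and a blow-up. Floccari \cite{Flo} discovered that the same two operations relate the two series of hyper-K\"ahler manifolds of Beauville \cite{Bea} in dimension~$6$. This is now called the hyper-Kummer construction \cite{FF}, and the purpose of this note is to establish it by a shorter route.

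Let $K$ be a manifold of $\mathrm{Kum}^3$-type, projective or not. Write $\Aut_0(K)$ for the kernel of the action of $\Aut(K)$ on $H^2(K,\ZZ)$. Its elements $h$ whose fixed locus $K^h$ has a component of dimension $4$ generate a subgroup $G$. We give the set
\[
Z\coloneqq\bigcup_{1\neq g\in G}K^g
\]
its reduced structure.

\begin{theorem}[{Floccari \cite[Theorem 1.1]{Flo}}]\label{thm:main}
For every manifold $K$ of $\mathrm{Kum}^3$-type we have $G\cong(\ZZ/2\ZZ)^5$, and
\[
Y_K\coloneqq \Bl_Z(K)/G\longrightarrow K/G
\]
is a crepant resolution by a hyper-K\"ahler manifold of $\mathrm{K}3^{[3]}$-type. It coincides with the blow-up of the reduced singular locus of $K/G$.
\end{theorem}

From this statement Floccari deduces the existence of a K3 surface associated to each projective $K$, and his applications to the Hodge conjecture.

\subsection*{Earlier work}

The proof in \cite{Flo} rests on two computations. The first, in \cite[\S2]{Flo}, describes all the fixed loci of $G$ on the generalized Kummer sixfold $K^3(A)$ of an abelian surface $A$. It finds $16$ fourfolds, $120$ surfaces and the isolated points, follows the fourfolds and surfaces through the strata of non-reduced subschemes, and determines the intersections. This uses results of Oguiso \cite{Ogu} and the description of fixed loci by quiver varieties due to Kamenova, Mongardi and Oblomkov \cite{KMO}. The singularities of $K/G$ are read off from the answer. The second computation, in \cite[\S3]{Flo}, uses Beauville--Mukai systems and Prym varieties to find one $K$ whose quotient is birational to the Hilbert cube of a K3 surface.

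The second computation has since been replaced by an explicit isogeny. This is due to Menet, and is recorded by Bertini, Grossi, Mauri and Mazzon \cite[Lemma 12.9]{BGMM} in their classification of terminalizations of quotients by induced automorphisms. Floccari and Fu use the same map \cite[\S1]{FF}. The simplest earlier proof known to us therefore combines the study of fixed loci with Menet's isogeny. We keep the isogeny, and our contribution is to remove the study of fixed loci. The geometry of those loci, which is of independent interest, is not recovered here.

\subsection*{Overview of the contents}

A quotient of a symplectic vector space by a finite group can have a symplectic resolution only if the group is generated by symplectic reflections \cite{Ver}. For an elementary abelian $2$-group this condition is also sufficient, since it forces the quotient to be a product of surface nodes and a vector space. We check the condition directly for each stabilizer in $G$. The point is that, for an automorphism fixing $\xi\in K^3(A)$, being a reflection at $\xi$ depends only on the $0$-cycle of $\xi$ and not on its scheme structure. What is left is arithmetic with four points of $A$ of sum zero.

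This argument occupies Section \ref{sec:stab}. Section \ref{sec:isogeny} presents Menet's isogeny. In Section \ref{sec:resolution} we blow up and deform, following \cite[\S4]{Flo}, and obtain the symplectic form as one does for a Kummer surface.

Two hyper-K\"ahler manifolds have the same deformation type if they are joined by a finite chain of smooth proper families of hyper-K\"ahler manifolds, whose bases may be taken to be discs. Besides textbook material, we use the following four results. The first three are also used in \cite{Flo}, and the last is needed only when $K$ is not projective.

\begin{enumerate}[label=(\Alph*)]
\item\label{BNS} For an abelian surface $A$, the maps $p\mapsto\epsilon\pm p$ with $\epsilon\in A[4]$ act faithfully on $K^3(A)$, and they form the group $\Aut_0(K^3(A))$ \cite[\S3.1]{BNS}.
\item\label{HT} In a smooth proper family $\mathcal{K}\to\Delta$ of hyper-K\"ahler manifolds over a disc, the groups $\Aut_0(\mathcal{K}_b)$ form a constant local system, which acts holomorphically on $\mathcal{K}$ over $\Delta$ \cite[Theorem 2.1]{HT}.
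\item\label{Huy} Birational projective hyper-K\"ahler manifolds have the same deformation type \cite[Theorem 4.6]{Huy}.
\item\label{Var} A complex manifold which is the image of a compact K\"ahler manifold under a finite holomorphic map is K\"ahler \cite{Var}.
\end{enumerate}

\section{Reflections and stabilizers}\label{sec:stab}

Let $K$ be of $\mathrm{Kum}^3$-type. The group $\Aut_0(K)$ preserves the symplectic form, and it is finite by \ref{BNS} and \ref{HT}.

\begin{definition}
An element $h\in\Aut_0(K)$ is a \emph{reflection at} $\xi\in K$ if it fixes $\xi$ and its fixed subspace in $T_\xi K$ has dimension $4$.
\end{definition}

The action of a finite group can be linearized near a fixed point. Hence $G$ is generated by the elements which are reflections at some point. This section is devoted to a local counterpart of that fact.

\begin{theorem}\label{thm:stab}
We have $G\cong(\ZZ/2\ZZ)^5$, and for every $\xi\in K$ the stabilizer $G_\xi$ is generated by reflections at $\xi$.
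\end{theorem}

\subsection{Notation}
Let $A$ be an abelian surface. For $\xi\in A^{[4]}$ we write its $0$-cycle as an unordered quadruple $\nu(\xi)=(a,b,c,d)$, and put $\Sigma(\xi)=a+b+c+d$. The map $\Sigma\colon A^{[4]}\to A$ is a submersion and $K^3(A)=\Sigma^{-1}(0)$. The automorphisms in \ref{BNS} are denoted by
\[
t_\epsilon(p)=\epsilon+p,\qquad s_\epsilon(p)=\epsilon-p\qquad(\epsilon\in A[4]).
\]

\subsection{Traces on tangent spaces}
We start from a special case of the standard character formula for the tangent space to the Hilbert scheme of the plane; compare \cite{ES} and \cite[Chapter 5]{Nak}.

\begin{lemma}\label{lem:trace}
Let $\iota$ be the involution $(x,y)\mapsto(-x,-y)$ of $R=\CC[x,y]$. Let $I\subset R$ be an invariant ideal of finite colength, and let $\delta$ be the trace of $\iota$ on $V=R/I$. Then $\iota$ has trace $2\delta-4\delta^2$ on $\Hom_R(I,V)$.
\end{lemma}

\begin{proof}
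Applying $\Hom_R(-,V)$ to $0\to I\to R\to V\to0$ gives $\End_R(V)=V$ and $\Hom_R(I,V)=\Ext^1_R(V,V)$. The Koszul complex of $x\otimes1-1\otimes x$ and $y\otimes1-1\otimes y$ on $R\otimes_\CC V$ is an equivariant free resolution of $V$. So, with $E=\End_\CC(V)$, the groups $\Ext^i_R(V,V)$ are the cohomology groups of
\[
E\xrightarrow{\ \alpha\ }E\oplus E\xrightarrow{\ \beta\ }E,
\]
where $\alpha(f)=([x,f],[y,f])$ and $\beta(f_1,f_2)=[x,f_2]-[y,f_1]$. Here $\iota$ acts by conjugation on the outer terms and by minus conjugation on the middle term. Its traces on the three terms are thus $\delta^2$, $-2\delta^2$ and $\delta^2$.

The orthogonal of $\operatorname{im}\beta$ for the invariant pairing $\tr(ff')$ on $E$ is $\ker\alpha=V$. Hence $\operatorname{coker}\beta=V^\vee$, and $\iota$ has trace $\delta$ on both $\Ext^0$ and $\Ext^2$. Taking alternating sums yields $2\delta-\tr(\iota\mid\Ext^1)=4\delta^2$.
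\end{proof}

\begin{lemma}\label{lem:criterion}
Let $K=K^3(A)$, and suppose that $h\in\Aut_0(K)$ fixes $\xi\in K$. Then $h$ is a reflection at $\xi$ if and only if
\[
h=s_\epsilon\quad\text{and}\quad\nu(\xi)=(a,\ \epsilon-a,\ b,\ \epsilon-b)
\]
for some $\epsilon\in A[4]$ and $a,b\in A$.
\end{lemma}

\begin{proof}
The differential of $\Sigma$ gives an $h$-equivariant exact sequence
\[
0\longrightarrow T_\xi K\longrightarrow\bigoplus_{p\in\operatorname{supp}\xi}\Hom_{\mathcal{O}_{A,p}}(I_{\xi,p},\mathcal{O}_{\xi,p})\longrightarrow T_0A\longrightarrow0,
\]
in which $t_\epsilon$ acts on $T_0A$ as $1$ and $s_\epsilon$ acts as $-1$. The summands of the middle term are permuted by $h$, and only those with $h(p)=p$ contribute to the trace.

A non-trivial translation therefore has trace $-2$ on $T_\xi K$. It is not a reflection, because the trace of a reflection is $4$ plus two roots of unity. The identity is not a reflection either.

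Now let $h=s_\epsilon$. Being an involution, it has trace at least $-6$ on $T_\xi K$, and it is a reflection exactly when this trace is $2$. In linear coordinates centred at a fixed point $p$, it acts on $A$ as $-1$. Let $\delta_p$ be its trace on $\mathcal{O}_{\xi,p}$, an integer of the same parity as the length $m_p$ of $\mathcal{O}_{\xi,p}$. By Lemma \ref{lem:trace},
\[
\tr(s_\epsilon\mid T_\xi K)=2-\sum_{s_\epsilon(p)=p}(4\delta_p^2-2\delta_p).
\]
Each term $4\delta_p^2-2\delta_p$ is non-negative and vanishes only for $\delta_p=0$. Thus $s_\epsilon$ is a reflection if and only if all the $\delta_p$ vanish. If some $\delta_p$ were even and non-zero, its term would be at least $12$ and the trace at most $-10$, which is impossible. So $s_\epsilon$ is a reflection if and only if $m_p$ is even at every fixed point $p$. Since the cycle $\nu(\xi)$ is invariant under $s_\epsilon$, this means that it has the stated form.
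\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
We begin with $K=K^3(A)$. The cycle in Lemma \ref{lem:criterion} has sum $2\epsilon$, so only the $s_\tau$ with $\tau\in A[2]$ can be reflections. Each of them is a reflection at the reduced subscheme $\{a,\tau-a,b,\tau-b\}$, for general $a$ and $b$. Therefore
\[
G=\{t_\tau,\ s_\tau\mid\tau\in A[2]\}\cong(\ZZ/2\ZZ)^5.
\]
If two entries of $\nu(\xi)$ add up to $\tau\in A[2]$, so do the other two. For $s_\tau\in G_\xi$, Lemma \ref{lem:criterion} thus says:
\begin{equation}\label{eq:crit}
s_\tau\text{ is a reflection at }\xi\iff\text{two of the four entries of $\nu(\xi)$ add up to }\tau.\tag{$*$}
\end{equation}
Let $g\in G_\xi$ be neither the identity nor a reflection at $\xi$. We write it as a product of reflections at $\xi$. The two kinds of cycles that arise are those met in \cite[\S2]{Flo}.

\emph{Suppose that $g=t_\tau$.} As $g$ acts freely on $A$, we have $\xi=\eta\sqcup g(\eta)$ with $\eta$ of length $2$. Let $(a,b)$ be the cycle of $\eta$ and put $\theta=a+b$. Then $\nu(\xi)=(a,b,a+\tau,b+\tau)$, whence $2\theta=0$. The involution $s_\theta$ preserves $\eta$: if $a\neq b$ it exchanges the two points, and if $a=b$ it fixes $a$ and preserves every line in $T_aA$. It commutes with $g$, so both $s_\theta$ and $s_{\theta+\tau}=gs_\theta$ fix $\xi$. They are reflections at $\xi$ by \eqref{eq:crit}, and
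\[
g=s_{\theta+\tau}\,s_\theta.
\]

\emph{Suppose that $g=s_\tau$.} By \eqref{eq:crit}, no two entries of $\nu(\xi)$ add up to $\tau$. Hence each point $p$ of the support equals its image $\tau-p$ and has multiplicity one. In other words, $\xi=\{a,b,c,d\}$ is reduced and $2a=2b=2c=2d=\tau$. It follows that $a+b\in A[2]$ and $c+d=a+b$. So $s_{a+b}$ fixes $\xi$, and it is a reflection at $\xi$ by \eqref{eq:crit}. The same goes for $s_{a+c}$ and $s_{a+d}$. Since $(a+b)+(a+c)+(a+d)=2a=\tau$, we get
\[
g=s_{a+b}\,s_{a+c}\,s_{a+d}.
\]

This proves the theorem for $K^3(A)$. To reach any $K$, consider a family $\mathcal{K}\to\Delta$ as in \ref{HT}, and choose a Riemannian metric on $\mathcal{K}$ invariant under the finite group $\Aut_0$. Transport orthogonal to the fibres gives $\Aut_0$-equivariant diffeomorphisms between them. These preserve stabilizers and the dimensions of fixed subspaces in tangent spaces. They therefore preserve reflections and the subgroup $G$, and the theorem passes from one fibre to all the others.
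\end{proof}

\section{Menet's isogeny}\label{sec:isogeny}

The deformation type of $Y_K$ will be determined by one example. Let $\Km(A)$ be the Kummer K3 surface of the abelian surface $A$. The next statement and its proof are due to Menet \cite[Lemma 12.9]{BGMM}; see also \cite[\S1]{FF}.

\begin{proposition}\label{prop:birational}
The varieties $K^3(A)/G$ and $\Km(A)^{[3]}$ are birational.
\end{proposition}

\begin{proof}
Let $A^4_0\subset A^4$ be the abelian sixfold of quadruples of sum zero. By the description of $G$ just obtained, $K^3(A)/G$ is birational to the quotient of $A^4_0$ by $A[2]\times\mathfrak{S}_4\times\{\pm1\}$. The homomorphism
\[
A^4_0\longrightarrow A^3,\qquad(a,b,c,d)\longmapsto(u_1,u_2,u_3)=(a+b,\ a+c,\ a+d)
\]
has kernel the diagonal copy of $A[2]$, so it identifies $A^4_0/A[2]$ with $A^3$. The permutations of $b,c,d$ permute the $u_i$. The transposition of $a$ and $b$ sends $(u_1,u_2,u_3)$ to $(u_1,-u_3,-u_2)$, and $-1$ changes all three signs. Thus $\mathfrak{S}_4\times\{\pm1\}$ acts on $A^3$ as the full group of signed permutations. The quotient is the symmetric cube of $A/{\pm1}$, which is birational to $\Km(A)^{[3]}$.
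\end{proof}

\section{The resolution of the quotient}\label{sec:resolution}

We return to an arbitrary $K$ of $\mathrm{Kum}^3$-type, with symplectic form $\sigma$, and deduce Theorem \ref{thm:main} from Theorem \ref{thm:stab} and Proposition \ref{prop:birational}.

\subsection{The local model}
Commuting reflections of order two act on independent planes, in the following sense.

\begin{lemma}\label{lem:local}
For each $\xi\in K$ there are an integer $0\leq j\leq3$ and an isomorphism $T_\xi K\cong(\CC^2)^j\times\CC^{6-2j}$ under which $G_\xi$ becomes $\{\pm1\}^j$, with the $i$-th sign acting on the $i$-th factor $\CC^2$.
\end{lemma}

\begin{proof}
The group $G_\xi$ acts faithfully on $T_\xi K$, because $K$ is connected. By Theorem \ref{thm:stab} it consists of commuting involutions, so $T_\xi K$ is the sum of their common eigenspaces. These are pairwise orthogonal for $\sigma$, as the eigenvalues are $\pm1$. They are therefore symplectic, and of even dimension.

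Let $r_1,\dots,r_j$ be the reflections at $\xi$. The $(-1)$-eigenspace $P_i$ of $r_i$ is a plane and a sum of common eigenspaces, so it is a single one of them. The $P_i$ are distinct, because $r_i$ is the identity on $P_i^\perp$ and hence is determined by $P_i$. Thus $T_\xi K=P_1\oplus\dots\oplus P_j\oplus T'$, where $T'$ is the sum of the remaining common eigenspaces, and $r_i$ acts as $-1$ on $P_i$ and trivially on the other summands. By Theorem \ref{thm:stab}, the $r_i$ generate $G_\xi$.
\end{proof}

\subsection{The blow-up}
Locally, the construction of $Y_K$ is now a product of copies of Kummer's.

\begin{proposition}\label{prop:resolution}
The space $Y_K$ is a compact K\"ahler manifold, and $\sigma$ induces a symplectic form on it. The map $Y_K\to K/G$ is a crepant resolution, and is the blow-up of the reduced singular locus.
\end{proposition}

\begin{proof}
Linearize the action of $G_\xi$ near $\xi$, and let $z_1,\dots,z_j$ be the projections to the factors $\CC^2$ of Lemma \ref{lem:local}. Near $\xi$, the set $Z$ is the union of the subspaces $\{z_i=0\}$. Their ideals involve disjoint sets of variables, so the ideal of $Z$ is their product. Hence $\Bl_Z(K)$ is locally $(\Bl_0\CC^2)^j\times\CC^{6-2j}$, and $Y_K\to K/G$ is locally
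\begin{equation}\label{eq:model}
\bigl((\Bl_0\CC^2)/{\pm1}\bigr)^j\times\CC^{6-2j}\longrightarrow(\CC^2/{\pm1})^j\times\CC^{6-2j}.
\end{equation}
The surface $(\Bl_0\CC^2)/{\pm1}$ is the blow-up of the quadric cone $\CC^2/{\pm1}$ at its vertex. The ideal of the reduced singular locus on the right is again a product, that of the ideals of the $j$ vertices. So \eqref{eq:model} is the blow-up of this locus. These local identifications agree over the smooth locus, and therefore glue.

In each of the two standard charts of $\Bl_0\CC^2$, the blow-down is $(v,w)\mapsto(v,vw)$ up to the order of the coordinates, and the involution is $(v,w)\mapsto(-v,w)$. The quotient has coordinates $(v^2,w)$, so $Y_K$ is smooth. The manifold $\Bl_Z(K)$ is projective over the compact K\"ahler manifold $K$, hence K\"ahler. Then $Y_K$ is K\"ahler by \ref{Var}.

The pull-back of $\sigma$ to $\Bl_Z(K)$ is invariant under each $v_i\mapsto-v_i$, so it involves $v_i$ only through $v_i^2$ and $v_i\,\dd v_i$. It thus descends to a closed holomorphic $2$-form $\sigma_Y$ on $Y_K$. Since $\sigma^3$ has no zeros and
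\[
\dd v\wedge\dd(vw)=\tfrac12\,\dd(v^2)\wedge\dd w,
\]
the form $\sigma_Y^3$ has no zeros either. So $\sigma_Y$ is symplectic and the resolution is crepant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
It remains to show that $Y_K$ is hyper-K\"ahler of $\mathrm{K}3^{[3]}$-type. Let $f\colon\mathcal{K}\to\Delta$ be a smooth proper family of manifolds of $\mathrm{Kum}^3$-type over a disc. As seen in the proof of Theorem \ref{thm:stab}, the groups $G$ of the fibres give an action of $G$ on $\mathcal{K}$ over $\Delta$. Let $\mathcal{Z}\subset\mathcal{K}$ be the reduced union of the fixed loci of its non-trivial elements.

Given $\xi\in\mathcal{K}_b$, put $T=T_\xi\mathcal{K}_b$ and choose a holomorphic germ $\phi\colon(\mathcal{K},\xi)\to(T,0)$ whose differential restricts to the identity of $T$. Averaging makes $\phi$ equivariant for $G_\xi$. Then $(\phi,f)$ is an equivariant chart with values in $T\times\Delta$, where the action on $\Delta$ is trivial. In this chart $\mathcal{Z}$, the blow-up and the quotient are all products with $\Delta$. Hence $\Bl_{\mathcal{Z}}(\mathcal{K})/G\to\Delta$ is smooth and proper, with fibres $Y_{\mathcal{K}_b}$. By Proposition \ref{prop:resolution}, every $Y_K$ is thus joined to some $Y_0=Y_{K^3(A)}$ by smooth proper families of K\"ahler manifolds carrying holomorphic symplectic forms.

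By Proposition \ref{prop:birational}, the smooth projective variety $Y_0$ is birational to $\Km(A)^{[3]}$. The fundamental group and $h^{2,0}$ are birational invariants, so $Y_0$ is simply connected with $h^{2,0}=1$. Both invariants are also constant in smooth proper families of K\"ahler manifolds. All the $Y_K$ are therefore hyper-K\"ahler, of the deformation type of $Y_0$. By \ref{Huy}, this is the type of $\Km(A)^{[3]}$.
\end{proof}

\end{document}
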